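# Every κ-connected graph has rainbow connection number at most n/κ + O(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $C$ such that every $\kappa$-connected graph on $n$ vertices has rainbow connection number at most $n/\kappa+C$. This settles a conjecture of Li, Liu, Chandran, Mathew and Rajendraprasad, and is best possible apart from the value of $C$. The best previous general bound was $(2+\varepsilon)n/\kappa+23/\varepsilon^2$.

## 1. Introduction

A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. The *rainbow connection number* $rc(G)$ is the least number of colours in an edge colouring of $G$ that joins every two vertices by a rainbow path.

Li, Liu, Chandran, Mathew and Rajendraprasad [2, 3] conjectured that $rc(G)\le n/\kappa+C$ for every $\kappa$-connected graph of order $n$. Ekstein et al. [4] raised the same question and gave examples with $rc(G)\ge (n-2)/\kappa+1$. To my knowledge, the best previous results are these.

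- For $\kappa=2$, $rc(G)\le\lceil n/2\rceil$ [2, 4].
- For $\kappa=3$, $rc(G)\le 3(n+1)/5$ [6].
- In general, $rc(G)\le 3n/(\kappa+1)+3$ [5] and $rc(G)\le(2+\varepsilon)n/\kappa+23/\varepsilon^2$ for $0<\varepsilon<1$ [2, 3].
- The conjecture holds for chordal graphs and graphs of girth at least 7 [3], and for maximal planar graphs and certain graphs of large diameter [7].

Thus even the leading coefficient was unknown for every $\kappa\ge3$.

**Theorem 1.** There is an absolute constant $C$ such that, for every $\kappa\ge1$, every $\kappa$-connected graph $G$ on $n$ vertices satisfies $rc(G)\le n/\kappa+C$.

Our constant is very large. We do not prove the sharper bound $\lceil n/\kappa\rceil$ proposed in [8].

**Method.** Basavaraju, Chandran, Rajendraprasad and Ramaswamy [1] grow a multi-step dominating set by ears that share colours. They deduce that a bridgeless graph of radius $r$ has $rc\le r(r+2)$. We also grow a dominating set by ears, and use their theorem to finish.

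An ear needs about half as many colours as it has edges. The vertices near it pay for these colours, up to a constant loss per ear (Section 3). The main task is to remove the accumulated losses. Where the graph branches, many ears can share their middle colours (Section 5). Where it is nearly extremal, it has at most two strands and we count exactly (Section 6).

Our basic ear colouring adapts the one used for $\kappa=2$ in [3]. The decomposition in Section 4 uses the layering partition of [9], and the covering of a shortest path by ears resembles proofs of the coarse Menger theorem for two paths [10]. We also use facts due to Dirac and Plummer [11] and to Okamura [12], which we reprove.

**Conventions.** The case $\kappa=1$ is trivial and $\kappa=2$ is quoted above, so let $\kappa\ge3$. *Bounded* means bounded by an absolute constant. We write $|P|$ for the length of a path, $N(S)$ for the set of neighbours of $S$ outside $S$, and $N_j[S]$ for the set of vertices within distance $j$ of $S$. Put $B(v,j)=N_j[\{v\}]$. The *rank* of a connected multigraph is $|E|-|V|+1$. A single vertex counts as 2-edge-connected, and the two ends of an ear may coincide.

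## 2. Colouring with ears

**Lemma 2.** Let $D\subseteq V(G)$ and $E_0\supseteq E(G[D])$. Suppose $k$ colours on $E_0$ give a rainbow path between any two vertices of $D$. If the multigraph $(G-E_0)/D$ is 2-edge-connected with radius at most $j$, then $rc(G)\le k+(2j+1)(2j+3)$.

*Proof.* Subdivide every edge of $(G-E_0)/D$ and apply the radius theorem of [1] with new colours. Give each original edge the colour of one of its halves. A rainbow path visits the contracted vertex at most once, and there we insert a rainbow path in $E_0$. ∎

### Plans

A *plan* in a rooted multigraph $F$ starts with only the root *available* and makes steps of two kinds.

An *edge step* adds an edge from an available vertex to a new vertex, which becomes available. It costs 1.

An *ear step* adds an ear of length $2k+j$ with available ends and new interior. It costs $k$. The first $k$ and last $k$ edges form the *arms*, and the other $j$ edges form the *middle*. The ear is of one of three types.

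- A *plain* ear has $j=0$. All its vertices become available.
- In a *gap* ear only the arm vertices become available. Its middle is called a *gap*.
- In a *leaf* ear no interior vertex becomes available.

The root and all added vertices, except interior vertices of gaps, are *good*.

Give each edge step a new colour. Traversing an ear, colour both arms $a_1,\dots,a_k$ in this order, using new colours. Colour every gap with an initial segment of one common palette, and every leaf middle with an initial segment of a second common palette.

**Lemma 3.** Any two good vertices are joined by a rainbow path that traverses at most one gap.

*Proof.* Postpone the leaf ears and use induction on the other steps. A new good vertex reaches the old ones along its own edge or arm. Two vertices on the same arm are joined along it. Suppose $x$ follows $a_i$ on the first arm and $y$ follows $a_{i'}$ on the second. If $i'\le i$, use the subpath between them. Otherwise follow both arms to the ends of the ear and use an old path.

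Now add the leaf ears. An arm vertex reaches an end of its ear without middle colours, and an interior middle vertex can reach either end. For two interior middle vertices on different ears, send the one with the smaller position in its middle backwards and the other forwards. For two vertices on the same ear, use the previous paragraph if both are on arms, and the subpath between them otherwise. ∎

### Models

A *model* of $F$ in $G$ consists of:

- a set $\Pi\subseteq E(G)$ of *private* edges, which will receive colours of their own;
- for each vertex $x$ of $F$, a nonempty set $V_x\subseteq V(G)$, connected by private edges inside $V_x$;
- for each edge $xy$ of $F$, an *image* edge of $G$ between $V_x$ and $V_y$.

The sets $V_x$ may overlap. Two edges may have the same image only if that image is private. We can contract an edge of a model by making its image private and merging the two sets.

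The *total cost* of a plan is its cost plus $|\Pi|$. Its *good set* is the union of the $V_x$ over good $x$. For each gap we fix a *gap path* in $G$ between the sets of its two ends. It uses only images of the gap's edges and private edges inside the sets of the gap's vertices.

For a model of a 2-edge-connected $F$, define its *price*
$$p(F)=\tfrac12|E(F)|+\tfrac12\operatorname{rank}(F)+|\Pi|.$$
An ear of length $t$ can be added at cost at most $(t+1)/2$: start with an edge step if $t\ge3$ is odd, and omit the ear if $t=1$. So an ear decomposition gives a plan of total cost at most $p(F)$. If $t\ge\theta$, making the ear a leaf with middle of length $\theta-1$ or $\theta$ lowers this bound by $\theta/2$.

**Lemma 4.** Let $F$ be 2-edge-connected of rank at most $m$, where $m\ge1$. Let $F'$ be a 2-edge-connected subgraph that contains the root and misses at least $m\theta$ edges. Then there is a gap-free plan of total cost at most $p(F)-\theta/2$ in which $V(F')$ is available, leaf middles have length at most $\theta$, and every vertex of $F$ is within distance $m\theta$ of a good vertex.

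*Proof.* Extend an ear decomposition of $F'$ to $F$. Some additional ear has length at least $\theta$. Make the last such ear a leaf and discard all later ears. ∎

Now let $F$ be 2-edge-connected of rank $m$, with $\mu$ *marked* vertices, including the root. Suppressing the unmarked vertices of degree 2 leaves at most $3m+\mu$ edges. The corresponding paths and cycles of $F$ are its *branches*.

Call a branch *short* if its length is less than $\theta$. Let $S_\theta$ be the total length of the short branches, and let $F_\theta$ be obtained by contracting them, with marks inherited. Each branch contributes at most 2 to the sum of $S_\theta/\theta$ over $\theta=\theta_0,2\theta_0,4\theta_0,\dots$. Hence, for any positive integers $\theta_0$ and $J$,
$$S_\theta\le 2\theta(3m+\mu)/J\quad\text{for some }\theta\in[\theta_0,2^J\theta_0].\tag{1}$$

**Lemma 5.** There is an integer $k\ge0$ such that:

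1. $\operatorname{rank}(F_\theta)\le3k+\mu+\operatorname{cut}(F_\theta)$, where cut counts cut vertices;
2. the marked vertices of $F_\theta$ have degree sum at most $6k+6\mu$;
3. $F_\theta$ has a gap-free plan of total cost at most $p(F)+S_\theta-k\theta/2$, with all vertices good, all marked vertices available, and leaf middles of length at most $\theta$.

*Proof.* We first show that every cycle $Z$ of a minimally 2-connected simple graph has two vertices of degree 2 [11]. No cycle has a chord, so the ends of an open ear on $Z$ are nonadjacent on $Z$. It suffices to show that each arc between such ends has an interior vertex of degree 2. Take a shortest counterexample $x,x',\dots,y$, and an open ear starting at $x'$. If it meets the first ear internally, or ends outside the arc, then $xx'$ is a chord of some cycle. Otherwise it gives a shorter counterexample.

Suppress the unmarked vertices of degree 2 in $F_\theta$. Delete all loops, and reduce each remaining block to a spanning minimally 2-connected graph or a pair of parallel edges. Let $M$ be the result and $k$ the number of deleted edges. Each deleted edge represents an ear of length at least $\theta$. Making these ears leaves proves (3).

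Let $M$ have $c\le\operatorname{cut}(F_\theta)$ cut vertices. It has at most $2k+\mu$ vertices of degree 2. By the first paragraph, the rank of a block is less than the number of vertices having degree 2 in that block. Each such vertex has degree 2 in $M$ or is a cut vertex. Summing over the block tree gives $\operatorname{rank}(M)\le2k+\mu+c$, which proves (1).

Finally, $\sum_v(\deg_M v-2)\le4k+2\mu+2c$, and the unmarked vertices contribute at least $2(c-\mu)$. So the marked degrees in $M$ sum to at most $4k+6\mu$. Restoring the $k$ edges proves (2). ∎

## 3. Paying for a path

In this section $\Gamma$ is a connected graph with vertex weights $w(v)\in\{1/\kappa,1\}$. We assume it is *thick*: $w(N(S))\ge1$ whenever $S\neq\emptyset$ and $N_1[S]\ne V(\Gamma)$. Summing over spheres, a ball of radius $j$ that is not the whole graph has weight at least $j$. Put
$$\beta=\begin{cases}1/2&\kappa\ge4,\\0.51&\kappa=3,\end{cases}\qquad r=10^4,\qquad r'=(10^6+1)r.$$

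**Lemma 6.** Let $L_1,\dots,L_t$ be disjoint nonempty sets whose union is not $V(\Gamma)$, with $N(L_i)\subseteq L_{i-1}\cup L_{i+1}$ for $1<i<t$. Their total weight is at least $t/2$ if $t\ge4$, and at least $2(t-2)/3$ if $\kappa=3$. In particular, it is always at least $\beta t-2$.

*Proof.* If $j\ge i+2$, thickness applied to the sets strictly between $L_i$ and $L_j$ gives $w(L_i)+w(L_j)\ge1$. For $t\ge4$, sum this over the pairs $(i,i+2)$ modulo $t$. Also, at most two of the sets have weight below $1/2$. If $\kappa=3$, the others have weight at least $2/3$. ∎

**Lemma 7.** Let $U=N_r[Z]\ne V(\Gamma)$, and let $f:U\to\mathbb Z$ change by at most 1 along each edge of $\Gamma[U]$. Every integer interval $I\subseteq f(Z)$ satisfies $w(f^{-1}(I))\ge\beta|I|-200$.

*Proof.* Remove the first and last 100 elements of $I$ to obtain $I'$. Call $i\in I'$ *leaky* if some $z\in f^{-1}(i)$ has a neighbour outside $U$. Then $d(z,Z)=r$. Let $z'$ be 50 steps from $z$ on a shortest path to $Z$. The ball $B(z',50)$ lies in $U\setminus N_1[Z]$. Its $f$-values lie in $[f(z')-50,f(z')+50]$, a subinterval of $I$ containing $i$.

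Let $K$ be a maximal interval in the union of these subintervals, so $|K|\ge101$. Alternate members of a minimal cover of $K$ give at least $|K|/202$ disjoint balls in $f^{-1}(K)$. That set also contains $\lfloor|K|/3\rfloor$ disjoint balls of radius 1 centred in $Z$. Therefore
$$w(f^{-1}(K))\ge\left(\tfrac{50}{202}+\tfrac13\right)|K|-1\ge\beta|K|+2.$$
The rest of $I'$ consists of intervals without leaky values, and their number exceeds the number of intervals $K$ by at most one. Apply Lemma 6 to each and add. ∎

**Lemma 8.** Let $Q$ be an $x$–$y$ path with $N_r[Q]\ne V(\Gamma)$. There are an $x$–$y$ path $R$ in $N_r[Q]$ and a set $U\subseteq N_r[Q]\cap N_{r'}[R]$ with $w(U)\ge\beta|R|-O(1)$.

We call $U$ a *territory*.

*Proof.* Measure distances in $\Gamma[N_r[Q]]$. Balls of radius $r$ centred on $Q$ are unchanged by this. Let $R$ be a shortest $x$–$y$ path, let $f=d(x,\cdot)$, and put $T=10^6r$. Let $Z$ be the set of vertices of $Q$ within distance $T$ of $R$, and let $U=N_r[Z]$. Every vertex of $R$ is within distance $r$ of $Z$.

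A *hole* is an integer in $[0,|R|]\setminus f(Z)$. Greedily choose holes $g_1<\dots<g_t$ at least $3r$ apart, so that there are at most $3rt$ holes in all.

For each $j<t$, some vertex of $Q$ within distance $r$ of $R$ has $f$-value in $(g_j,g_{j+1})$. Follow $Q$ from it towards $x$. We leave $Z$ no later than we leave this interval of values. Thus $Z$ contains vertices with values in this interval at each of the distances $4r,8r,\dots,T$ from $R$. For odd $j$, take the balls of radius $r$ about these vertices. These *far balls* are disjoint, have distance at least $3r$ from $R$, and number at least $(t-1)T/(8r)$.

Divide the integers into consecutive bins of size $r/4$, and assign each far ball to the bin containing the $f$-value of its centre. Keep one residue class of bins modulo 20 that holds at least $1/20$ of the far balls.

Consider a kept bin holding $k\ge1$ far balls. Add a ball of radius $r$, centred in $Z$, containing a vertex of $R$ whose value is in the bin. It is disjoint from the far balls. The values on these $k+1$ balls span an interval, the *window*, of size at most $3.25r$. The window extends at most $2r$ beyond the bin, so different windows are disjoint. Its preimage in $U$ has weight at least
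$$(k+1)r\ge 3.25\beta r+200+kr/4.$$

Remove the windows and holes from $[0,|R|]$, and apply Lemma 7 to the remaining intervals. This gives
$$w(U)\ge\beta|R|+(t-1)T/640-201\cdot3rt-200\ge\beta|R|-O(1).\qquad∎$$

## 4. Decomposing the graph

Let $G=(V,E)$ be $\kappa$-connected. Fix a vertex $o$ of weight 1, and give all other vertices weight $1/\kappa$. Then $G$ is thick and $w(V)\le n/\kappa+1$. The *level* of $v$ is $\lambda(v)=d(o,v)$. A *descending* path lowers the level at every step.

A *cone* of level $i$ is the vertex set $W$ of a component of $G[\{v:\lambda(v)\ge i\}]$. Its *gate* is its set of vertices of level $i$. Two cones are nested or disjoint. A gate that is not its whole cone has weight at least 1. Considering the cones containing $v$, we obtain
$$w(W)\ge\lambda(v)-i\qquad(v\in W).\tag{2}$$

We use integer constants $\tau$, $\ell=6\tau+2$, $L$, $h$ and $\sigma$, chosen in this order in Section 5.

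A *pocket* is a cone whose gate has diameter at most $\ell$ in $G$. It is *large* if its weight is at least $h$. If $w(V)<h$, the radius is bounded by (2), and [1] proves the theorem. So assume that $V$ is a large pocket.

The *children* $W_1,\dots,W_q$ of a large pocket $W$ are the maximal large pockets properly contained in it. Its *chamber* is $A=W\setminus\bigcup W_j$. The chambers partition $V$. Fix a *terminal* $v_W$ in the gate of each large pocket $W$.

Let $A^*$ be the set of vertices of $W$ that lie in no pocket properly contained in $W$. A lower neighbour of the gate of a maximal proper subpocket belongs to $A^*$. Hence each $W_j$ has a neighbour $u_j\in A^*$, and by (2) every vertex of $A$ is within distance $h$ of $A^*$.

**Lemma 9.** If $u\in A^*$, $z\in W$ and $d(u,z)\ge3\tau+1$, then some $u$–$o$ path avoids $B(z,\tau)$.

*Proof.* Suppose not. A descending path from $u$ to $o$ meets the ball, so
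$$\lambda(u)\ge(\lambda(z)-\tau)+(d(u,z)-\tau)\ge\lambda(z)+\tau+1.$$
The cone of level $\lambda(z)+\tau+1$ containing $u$ misses the ball, so the ball separates this whole cone from $o$. A descending path from any vertex of its gate meets the ball within $2\tau+1$ steps. The gate therefore has diameter at most $6\tau+2$. This cone is a pocket properly contained in $W$, contradicting $u\in A^*$. ∎

Suppose $q=1$, and let $d$ be the difference between the levels of $W_1$ and $W$. The *slack* of $A$ is $w(A)-d\ge0$. Call $A$ *tight* if its slack is less than $\sigma$. A *run* is the union of a maximal sequence of consecutive tight chambers. The *pieces* are the runs and the non-tight chambers.

Every piece has the form $A=W\setminus\bigcup W_j$, with a single $W_j$ for a run. A *solution* for it is a model with a plan such that:

- $v_W$ lies in the set of the root, and each $v_{W_j}$ lies in the set of an available vertex;
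- each non-private image lies in $G[W]$ but in no $G[W_j]$;
- every vertex of $A$ is within bounded distance of the good set;
- leaf middles and gap paths have bounded length.

## 5. Chambers

**Proposition 10.** The constants $\tau$, $L$ and $C_2\ge4\ell$ can be chosen, independently of $h$, so that the following holds. For a chamber $A$ with $q$ children, the 2-edge-connected model $F$ constructed below, of rank $m$, satisfies:

(a) $p(F)\le w(A)/(2\beta)+C_2(m+q+1)$;

(b) $A$ has a gap-free solution of total cost at most $w(A)/(2\beta)-m+C_2(q+1)$.

*Proof.* Form $\widehat G$ by identifying $V\setminus W$ together with the gate of $W$ to one vertex $\omega$, and each $W_j$ to one vertex. These $q+1$ vertices are the *hubs*, and they get weight 1. Delete loops and keep one edge from each parallel class, still regarded as an edge of $G$. Then $\widehat G$ is thick and has weight at most $w(A)+q+1$. Put $s=r+r'+1$.

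**Construction.** We build $F$ with a homomorphism $\varphi:F\to\widehat G$, starting from a root mapped to $\omega$. A *hub vertex* of $F$ is a vertex mapped to a hub.

A *round* has a target $u\in A^*$. Take a shortest path $P=p_0\dots p_N$ in $\widehat G$ from $\varphi(F)$ to $u$, and attach a copy of it at a preimage of $p_0$. Let the *core* be the old $F$, and set $t=0$. While $N-t>\ell$, do the following.

1. Choose a $u$–$\omega$ path $Q$ in $\widehat G$. If $p_t$ is not a hub, use Lemma 9 to keep the non-hub vertices of $Q$ outside $B_G(p_t,\tau)$.

2. Let $O$ be the union of $V(P)$ and the image of the core. For each vertex of $Q$ within distance $s$ of $O$, fix a shortest path to $O$, its *connector*. Among these vertices, in their order on $Q$, there are consecutive ones $x,y$ such that the connector of $x$ ends at some $p_{t'}$ with $t'>t$, and that of $y$ ends at the image of a core vertex $y^*$.

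3. If $xy$ is an edge of $Q$, let $R$ be that edge, and count it as a connector too. Otherwise $Q[x,y]$ has distance at least $s$ from $O$. Apply Lemma 8 to it to obtain $R$ and a territory.

4. Add to $F$ a new path $Y$ from $p_{t'}$ to $y^*$, mapped to the concatenation of the connector of $x$, the path $R$ and the connector of $y$.

5. If $y^*$ is a hub vertex, undo the ears of this round that were added after $y^*$ entered the core. That is, delete their paths $Y$ and restore the earlier value of $t$.

6. Add the ear $P[t,t']\cup Y$ to the core, and set $t=t'$.

Each iteration increases $t$. When the loop ends, delete $p_{t+1},\dots,p_N$. If $t\ge s$, apply Lemma 8 to $P[s,t]$ to obtain a territory for $P$. Its weight is at least $\beta t-O(1)$, since $P$ is a shortest path.

First perform rounds with targets $u_1,\dots,u_q$. Call the final $p_t$ of round $j$ the $j$th *exit*. Then perform *late* rounds as long as some $u\in A^*$ has distance at least $L>\ell$ from $\varphi(F)$ in $\widehat G$, using such a vertex as target.

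The result is 2-edge-connected and has $m$ ears. A hub other than $\omega$ acquires preimages only once, on one path $P$ or one path $Y$, and so has at most three. Mark the hub vertices and exits, so that $\mu\le4q+1$. Let $\Delta\le2m+2\mu$ be the degree sum of the hub vertices.

**The model.** Make all connectors private. For a non-hub vertex put $V_x=\{\varphi(x)\}$. For a hub vertex, let $V_x$ consist of the corresponding terminal and private shortest paths from it to the gate ends of the edges at $x$. These paths have at most $\ell\Delta$ edges in total. Extend the set of the $j$th exit by a private path of length $O(\ell^2)$ to $v_{W_j}$. Non-private images are distinct, and every vertex of $A$ is within bounded distance of $\bigcup V_x$.

Each surviving territory is within distance $r'$ of its own path and at distance at least $s-r>r'$ from all earlier surviving paths. So the territories are disjoint, and
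$$p(F)\le w(A)/(2\beta)+C_1m+\ell\Delta+O(\ell^2)(q+1),\tag{3}$$
where the integer $C_1$ is independent of $\tau$, $L$ and $h$. This gives (a). After enlarging $C_2$, it also gives (b) when $m<10^4\ell(q+1)$. So assume $m\ge10^4\ell(q+1)$, whence $\mu\le m/(2500\ell)$.

**Case 1: $\Delta\le m/\ell$.** Put $\theta_0=10(C_1+2)$ and $\tau=s+2^{800}\theta_0$. By (1), choose $\theta\in[\theta_0,\tau-s]$ with $S_\theta\le\theta m/100$.

At most $\Delta\le m/100$ ears contain a hub vertex. By step 1, the ends of every other ear are more than $\tau-s$ apart in $G$. Hence at most $2m/100$ ears lie entirely in short branches. Every cycle contains a whole ear, namely the latest one it uses. It follows that $\operatorname{rank}(F_\theta)\ge0.98m$.

Each vertex of $F_\theta$ corresponds to a connected subgraph $X$ of $F$. We claim that if $X$ contains both ends of no ear, then $F-V(X)$ is connected. Let $F_i$ be the union of the first $i$ ears. Since $X$ contains no whole ear, downward induction shows that each $X\cap F_i$ is connected or empty. The first ear is closed at the root, so $X$ misses the root. If $X$ meets $F_{i-1}$, it meets ear $i$ in at most a segment at one end. Otherwise it meets ear $i$ in at most one interior segment. In both cases the rest of the ear attaches to $F_{i-1}-V(X)$, and the claim follows by induction.

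So a cut vertex of $F_\theta$ contains a hub vertex, or contains both ends of an ear with a hub vertex, or has more than $\tau-s$ edges. Thus $\operatorname{cut}(F_\theta)\le\mu+2m/100$. Lemma 5 gives $k\ge0.3m$ and a plan of total cost at most
$$p(F)-\theta m/10\le p(F)-(C_1+2)m.$$
With (3), this proves (b).

**Case 2: $\Delta>m/\ell$.** By step 5, an ear with an end at a hub vertex is either first in its round or immediately follows the ear that introduced that vertex. Let $b$ count the late rounds whose first ear has such an end. Then $\Delta\le2\mu+2(\mu+q+b)$, so $b\ge m/(3\ell)$. Each of these rounds contains a path from an older hub vertex to its final $p_t$. These paths are edge-disjoint and have length at least $L-\ell$.

Put $\theta_1=100\ell(C_1+4\ell+1)$ and $L=\ell+2^{8000\ell}\theta_1$. By (1), choose $\theta\in[\theta_1,L-\ell]$ with $S_\theta\le\theta m/(1000\ell)$. At most $m/(1000\ell)$ of our paths lie entirely in short branches. On each other path, the first uncontracted edge is incident with a marked vertex of $F_\theta$. Lemma 5 gives $k\ge m/(24\ell)$ and a plan of total cost at most
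$$p(F)-\theta m/(100\ell)\le p(F)-(C_1+4\ell+1)m.$$
Since $\Delta\le4m$, this proves (b). ∎

Take $C_2$ to be an integer and set $h=5C_2$.

**Proposition 11.** There are constants $\sigma\ge\ell$ and $\rho_1\ge1$ such that every non-tight chamber $A$ with $q\le1$ has a solution of total cost at most $w(A)-h$. It has at most one gap, and none if $\kappa=3$. If there is a gap, it is *isolated*: its gap path has distance more than $10\rho_1$ from $V\setminus A$, and all of $A$ is within distance $\rho_1$ of the good set.

*Proof.* Put $m_0=h+2C_2$. Proposition 10(b) suffices if $m\ge m_0$. It also suffices if $\kappa=3$ and $q=1$, for then $2\beta=1.02$, $w(A)\ge\sigma$, and we may take $\sigma$ large.

Otherwise $|\Pi|$ is bounded, and $p(F)\le w(A)-h+c$ with $c=h+C_2(m_0+2)$. It is enough to save $c$ from the price.

If $q=0$, apply Lemma 4 with $F'$ the root and $\theta=2c$. If $F$ has too few edges for this, all of $A$ is within bounded distance of $v_W$. Then the one-vertex model has total cost $0\le w(A)-h$.

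Let $q=1$. The first round leaves a shortest path $P=p_0\dots p_t$ from the root to the exit, with $t\le d$. Set $t_0=0$. While $t_{i-1}<t$, choose a path $Y_i$ in $F-E(P)$, internally disjoint from $P$, from some $p_j$ with $j\le t_{i-1}$ to $p_{t_i}$, with $t_i$ as large as possible. Since $F$ is 2-edge-connected, $t_i>t_{i-1}$. By maximality, the $Y_i$ are internally disjoint.

The ears $E_i=P[t_{i-1},t_i]\cup Y_i$ form a 2-edge-connected subgraph $F'$. If $F'$ misses at least $2cm_0$ edges, use Lemma 4. Otherwise replace $F$ by $F'$, which still dominates $A$ at bounded distance.

Put $e_i=|Y_i|-(t_i-t_{i-1})$, and let $c'$ be a constant specified below. If all $e_i\le c'$, then $p(F')\le d+O(1)$. This is at most $w(A)-h$ when $\sigma$ is large enough.

So suppose $e_i>c'$. Make $E_i$ a gap ear with middle of length $2c-1$ or $2c$, which saves $c$. The middle lies on $Y_i$, at least $c'/2-c$ steps from both ends of $Y_i$. Thus all of $P$ becomes available and the other ears can be added. The good set dominates $A$ at a bounded distance $\rho_1$ independent of $c'$. If the gap is isolated, we are done.

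If not, some vertex $x$ of the middle has $V_x$ within distance $10\rho_1+\ell$ of $v_W$ or $v_{W_1}$. Add to the model a new private path from $x$ to $p_0$ or $p_t$, respectively. Its length is at most a constant $\rho_2$ independent of $c'$, and the price rises by at most $2\rho_2$.

In the first case, keep $P$, the new path, the part of $Y_i$ from $x$ to $p_{t_i}$, and the later $Y_j$. In the second, keep $P$, the new path, the other part of $Y_i$, and the earlier $Y_j$. Either subgraph is 2-edge-connected and misses at least $c'/2-c$ edges. Choose $c'$ with $c'/2-c\ge m_0(2c+4\rho_2)$, and apply Lemma 4 with $\theta=2c+4\rho_2$. ∎

## 6. Runs

Put $\rho=4\sigma$.

**Proposition 12.** A run $A=W\setminus W'$ has a solution of total cost at most $w(A)+4\ell$, with no gaps if $\kappa=3$. Its gap paths lie in $A$ together with the gate of $W'$.

The gap paths can be ordered so that each, say $M$, has a *fence*. This is a pair of levels $i_1,i_2$ with $i_2>i_1+4\rho$ such that:

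- the interval $[i_1-2\rho,i_2+2\rho]$ lies strictly between the levels of $W$ and $W'$;
- $M$ and all later gap paths lie above this interval, and all earlier ones lie below it;
- every vertex of $W$ at level $i_1$ or $i_2$ is within distance $2\rho$ of the good set.

*Proof.* Let $P$ be a descending path from $v_{W'}$ to the gate of $W$, and let $p_i$ be its vertex of level $i$. It meets the gate of every large pocket of the run.

**Step 1: there are at most two strands.** Let $T$ be a tight chamber of the run whose pocket and child have levels $a$ and $b$. Each level of $T$ in $[a,b)$ has weight at least 1. So for any set $I$ of levels,
$$w(\{v\in T:\lambda(v)\in I\})<|I\cap[a,b)|+\sigma.\tag{4}$$
By (2) and (4), all levels of $T$ are below $b+\sigma$.

Every $x\in T$ of level at least $b-3\sigma$ is within distance $20\sigma$ of $P$. Otherwise $x$ is more than $19\sigma$ from both gates. Then $B(x,5\sigma)$ and the first $\min(5\sigma,b-a)$ spheres about the child are disjoint subsets of $T$ at levels at least $b-8\sigma$. Their weight is at least $5\sigma+\min(5\sigma,b-a)$, contradicting (4).

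Call the levels $a+2\sigma\le i<b-2\sigma$ *inner*. Vertices of $T$ at other levels are within distance $5\rho$ of $P$. By the level bound for earlier chambers, every vertex of $W$ at an inner level of $T$ belongs to $T$.

Among any three vertices of $T$ at one inner level, two are within distance $\rho$. Otherwise three disjoint balls of radius $2\sigma$ put weight $6\sigma$ on $4\sigma+1$ levels, contradicting (4).

Call an inner level $i$ *wide* if it has a vertex of $T$ more than $10\rho$ from $p_i$. Such a level of $T$ splits into a set $X_i$ within distance $\rho$ of $p_i$, and a set $Y_i$ of diameter at most $2\rho$ at distance more than $9\rho$ from $p_i$. No edge joins an $X_i$ to a $Y_j$.

A *cell* is a maximal interval of wide levels whose ends differ by at least $H$. The large constant $H$ is fixed in Step 3. Descending paths show that vertices of $A$ at levels outside cells are within bounded distance of $P$.

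For a cell $[a,b]$, every vertex of $Y_a\cup Y_b$ is within distance $13\rho$ of $P$. For $Y_a$, descend one step. For $Y_b$, it suffices that some vertex of $Y_b$ has a neighbour at level $b+1$. If none did, each $X_i$ of the cell would separate $W'$ from $o$ and so have weight at least 1. The union of the $Y_i$ contains a ball of radius $\sigma$, contradicting (4).

If $\kappa=3$, Lemma 6 gives a cell with $t$ levels weight at least $4(t-2)/3$. This contradicts (4) for large $H$. So there are no cells in that case, and edge steps along $P$ suffice.

**Step 2: thin junctions.** Consider consecutive cells of the run, the first ending at level $b$ and the second starting at level $a'$. Put $b^-=b-100\rho$ and $a^+=a'+100\rho$. Their junction is *thin* if, for some edge $e$,
$$d_{G-e}(Y_{b^-}\cup Y_{a^+},P)>1000\rho.$$

Suppose it is thin. Using descending paths in the cells, $Y_{b^-}$ reaches $P$ within $115\rho$ steps at levels at most $b+13\rho$. Likewise $Y_{a^+}$ reaches $P$ at levels at least $a'-13\rho$. Both routes use $e$. So the ends of $e$ have levels in $[a'-13\rho,b+13\rho]$, and $a'-b\le26\rho$. Consequently every vertex of $W$ with level in $[b^-,a^+]$ is within distance $120\rho$ of $P$.

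All shortest paths to $P$ that use $e$ enter it at the same end $e^+$, and $d_{G-e}(e^+,P)>880\rho$. The vertices at these levels therefore form two classes: those within $120\rho$ of $P$ in $G-e$, and those within $120\rho$ of $e^+$ in $G-e$. Only $e$ can join the classes. At levels $b^-$ and $a^+$ they are $X_i$ and $Y_i$, respectively.

A *chain* is a maximal sequence of cells joined by thin junctions. Let a chain span the levels $[a,b]$. The vertices of $W$ at these levels split into sets $\Omega_X$ and $\Omega_Y$, using the two classes at thin junctions and $X_i,Y_i$ elsewhere. Only the junction edges $e$ join these sets, and $P$ misses $\Omega_Y$.

Descending paths in the cells and short paths through the vertices $e^+$ connect $Y_a$ to $Y_b$ inside $\Omega_Y$. Let $R$ be a shortest $Y_a$–$Y_b$ path in $G[\Omega_Y]$.

Layer $\Omega_X$ by level. Layer $\Omega_Y$ by distance from $Y_a$ in $G[\Omega_Y]$, up to distance $|R|$. In each layering, layers containing ends of different junction edges are at least four apart. This is clear for $\Omega_X$. In $\Omega_Y$, a path from $Y_a$ to a later junction must cross $Y_{a^+}$, which is within $120\rho$ of the earlier $e^+$, and then travel at least $H-200\rho$ further.

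Cut each sequence of layers just before every such layer. Lemma 6 applies to each part, and only the first and last parts can have fewer than four layers. Hence
$$w(\Omega_X)\ge(b-a)/2-3,\qquad w(\Omega_Y)\ge|R|/2-3.$$
Define the *surplus* of the chain as $\eta=w(\Omega_X\cup\Omega_Y)-(b-a+1)\ge0$. Then
$$|R|\le b-a+2\eta+14,\qquad\sum_{\text{chains}}\eta\le w(A)-|P|.\tag{5}$$

At the levels $i\le a+H-100\rho$ of the chain, every vertex of $Y_i$ has distance exactly $i-a$ from $Y_a$ in $G[\Omega_Y]$. So $R$ has exactly one vertex at each of these levels.

**Step 3: edge-disjoint attachments.** Consider a non-thin junction, with $b,a'$ as at the start of Step 2, between chains with paths $R$ and $R'$. Let $v$ be the first vertex of $R$ at level $b-2000\rho$, and $v'$ the vertex of $R'$ at level $a'+2000\rho$. The part of $R$ after $v$ has length at most $2002\rho$, since $v$ is within $2\rho$ of a descending path from $Y_b$.

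Walk from $v$ to the end of $R$ and then to $P$ in at most $13\rho$ steps. Walk from $v'$ back to the start of $R'$ and then to $P$ in the same way. These walks have at most $26\rho$ common edges, all at levels in $[a'-13\rho,b+13\rho]$.

For each common edge $e$ there is a walk from $v$ or $v'$ to $P$ avoiding $e$. Indeed, follow $R$ to level $b^-$ or $R'$ to level $a^+$, move at most $2\rho$ steps, and use the path of length at most $1000\rho$ given by non-thinness.

In the union of all these walks, no single edge separates both $v$ and $v'$ from $P$. By Menger's theorem it contains edge-disjoint paths from $v$ and from $v'$ to $P$. The union has $O(\rho^2)$ edges, and it avoids $R$ before $v$ and $R'$ after $v'$. Replace the two end segments by these paths.

At the two ends of the run, simply extend the chain paths to $P$ by shortest paths. If an extension first meets the gate of $W$ or $W'$, stop there and regard it as attached to that end of $P$. Joining the ends of $P$ and of these extensions to the terminals takes at most $4\ell$ private edges.

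Thus there is a constant $K\ge2002\rho$, independent of $H$, with the following property. Each chain $[a,b]$ has a path $Q$ from some $p_i$ to some $p_j$, internally disjoint from $P$, where $|i-a|,|j-b|\le K$. It arises from $R$ by replacing at most $K$ edges at each end with at most $K$ edges, whose levels are within $K$ of $a$ or $b$, respectively. These paths are pairwise edge-disjoint. Fix $H=120K$.

**Step 4: the plan.** Let $F$ consist of $P$ and internally disjoint copies of the paths $Q$, rooted at the lower end of $P$. Process the chains upwards. For a path $Q$ from $p_i$ to $p_j$, first make $p_i$ available by edge steps along $P$, if necessary. Let $p_{i'}$ be the highest available vertex of $P$. Then $j-i'\ge b-a-2K$.

Add the ear $P[i',j]\cup Q$ with arms of length
$$k=\min\left\{\left\lfloor\frac{j-i'+|Q|}{2}\right\rfloor,\ j-i'+\lfloor\eta\rfloor\right\},$$
treating a nonempty middle as a gap. Since $|Q|\ge j-i\ge j-i'$, the first arm contains $P[i',j]$. By (5), the gap has length at most $4K+16$.

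Finish $P$ by edge steps. The cost is at most $|P|+\sum\eta\le w(A)$, and the good set dominates $A$ at bounded distance.

The arm at $p_i$ has length at least $H-2K$. It therefore contains the vertices of $R$ at levels $a+H/4$ and $a+H/3$, and the gap lies above level $a+H/2$. Earlier gaps lie below level $a+K$. So these two levels form a fence. ∎

## 7. Removable paths

To apply Lemma 2, we need deletion of the gap paths to preserve 2-edge-connectivity. We use the following form of a theorem of Okamura [12]. For $X\subsetneq V(\Gamma)$, let $\Gamma_X$ be $\Gamma$ with the complement of $X$ contracted to a vertex $\omega$.

**Lemma 13.** Let $\Gamma$ be a 4-edge-connected multigraph, let $X\subsetneq V(\Gamma)$ induce a connected subgraph, and let $e\ne f$ be edges leaving $X$. There is a path $Q$ in $\Gamma[X]$ between their ends such that $\Gamma_X-E(Q)-e-f$ is 2-edge-connected.

The lemma lets us *repair* a path $M$, possibly closed, with both ends in a set $B$. Treat the components $X$ of $\Gamma-B$ in turn. If $M$ meets $X$, replace the part between its first and last vertices in $X$ by the path that the lemma gives for the entering and leaving edges. No new edge inside $B$ is used, and afterwards every $\Gamma_X-E(M)$ is 2-edge-connected.

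*Proof.* Use induction on $|X|$ and work in $\Gamma_X$. Call the edges at $\omega$ other than $e,f$ *spare*. There are at least two.

We first find a path $Q$ for which some cycle through $\omega$ avoids $E(Q)\cup\{e,f\}$. Fix a spare edge. Choose $Q$ to maximise the component $Z$ of $\Gamma[X]-E(Q)$ containing its end. If $Z=X$, two spare edges give the cycle.

Otherwise every component meets $Q$. No other component meets $Q$ on both sides of a vertex of $Z$, since rerouting $Q$ through that component would enlarge $Z$. Take a maximal subpath $I$ of $Q$ avoiding $Z$, and let $X'$ be the union of the components meeting $I$. Then $X'$ is a connected proper subset of $X$ that meets $Q$ exactly in $I$. The edges leaving $X'$ are spare, except for the two edges of $Q+e+f$ at the ends of $I$. Reroute $I$ by induction. The remainder of $\Gamma_{X'}$ has a cycle through two spare edges, which is the required cycle.

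Now let $B$ be the 2-edge-connected component of $\omega$ in $\Gamma_X-E(Q)-e-f$. It contains more than $\omega$, so every component of $\Gamma_X-B$ is smaller than $X$. By induction we can repair the cycle $Q+e+f$ with respect to $B$. This keeps $e$ and $f$ and leaves a 2-edge-connected remainder. ∎

## 8. Proof of Theorem 1

We use induction on $n$. None of the bounded quantities below depends on $C$.

**Adding the costs.** Solve the runs by Proposition 12, the non-tight chambers with $q\le1$ by Proposition 11, and the remaining chambers by Proposition 10(b). Charge the extra $4\ell\le C_2$ of each run to the non-tight chamber immediately above it.

A non-tight chamber then costs at most $w(A)+4C_2(q-1)$. For $q\le1$ this holds because $h=5C_2$, and for $q\ge2$ because $q+2\le4(q-1)$. The sum of $q-1$ over the tree of large pockets is $-1$. So the total cost is at most
$$w(V)\le n/\kappa+1.$$

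Glue the models at their common terminals and concatenate the plans. Non-private images remain distinct. Let $D$ be the good set. There are constants $g$ and $\rho^*\ge\max(\rho_1,2\rho)$ such that gap paths have length at most $g$ and every vertex is within distance $\rho^*$ of $D$.

**The gaps are separated.** We claim:

(S) Every path joining two different gap paths can be joined to $D$ by two vertex-disjoint paths of length at most $\rho^*$ that meet no gap path.

If one of the two gaps is isolated, use vertices at distances $2\rho_1$ and $5\rho_1$ from its gap path. Otherwise both belong to runs. Name them $M,M'$ so that $M'$ is either earlier in the run of $M$ or outside the first pocket $W$ of that run. The joining path meets both fence levels of $M$ inside $W$, and we use vertices at those levels. This proves (S). In particular, the gap paths are disjoint.

Let $G_0$ be $G$ with the edges of all gap paths deleted. Let $B\supseteq D$ correspond to the 2-edge-connected component of $G_0/D$ containing $D$. Consider a component $X$ of $G-B$.

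The set $X$ meets at most one gap path. Otherwise a shortest path in $X$ joining two of them lies in $G_0$. By (S), it meets $D$ or a cycle of $G_0/D$ through $D$, and hence meets $B$.

Thus $G_0[X]$ has at most $g+1$ components, each joined to $B$ by at most one edge of $G_0$. At most $2g+1$ edges of $G$ therefore leave $X$. So $S=N(X)$ has at most $2g+1$ vertices, and $\kappa\le2g+1$.

**We may assume each $X$ is bounded.** In the connected graph $G[X\cup S]$, every vertex is within distance $\rho^*$ of $S$. This graph therefore contains a tree $T$ of bounded size containing $S$.

Form $G'$ from $G-X$ by adding $\kappa+1$ new vertices and making them, together with $S$, a clique. Then $G'$ is $\kappa$-connected: a smaller separator would cut off a component disjoint from that clique, and would separate that component from $X$ in $G$.

Transfer a rainbow colouring of $G'$ to $G-X$, and give the edges of $T$ distinct new colours. In any rainbow path of $G'$, the part between its first and last vertices in $S$ can be replaced by a path in $T$. Likewise, a rainbow path to $S$ can be continued in $T$ from its first vertex in $S$. So $(V\setminus X)\cup V(T)$ is rainbow connected.

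Lemma 2 now gives $rc(G)\le rc(G')+c^*$ for a constant $c^*$. If $|X|>\kappa+1+\kappa c^*$, induction yields $rc(G)\le n/\kappa+C$. Since $\kappa\le2g+1$, we may assume that every $X$ has bounded size.

**Repairing the gaps.** Gaps occur only when $\kappa\ge4$, so we can repair each gap path with respect to $B$. The repaired paths remain disjoint and have bounded length. Let $E_0$ consist of their edges and $E(G[D])$. Then $(G-E_0)/D$ is 2-edge-connected.

Its radius is also bounded. In $G_0$, every vertex is within distance $\rho^*$ of $D$ or of an original gap path. By (S), two vertices that are adjacent in $G_0$ and near different gap paths are within distance $3\rho^*+1$ of $D$ in $G_0$.

Follow a shortest path of $G_0$ from a vertex of $B$ to $D$. Until it comes within distance $3\rho^*+1$ of $D$, it stays within distance $\rho^*$ of a single gap path. It can do so for at most $(g+1)(2\rho^*+1)$ vertices, so it has bounded length. It lies inside $B$ and is unaffected by the repair. Every vertex outside $B$ reaches $B$ within its bounded component $X$.

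**The colouring.** Transfer the colouring of Lemma 3 to the non-private images of the plan's edges outside gaps. Give each private edge with both ends in $D$ its own colour. Colour the remaining edges of each repaired gap path distinctly, using one common bounded palette.

These assignments do not conflict. An edge of a repaired gap path is private, or is the image of a gap edge, or has an end outside $D$.

A path given by Lemma 3 uses at most one gap. Replace that gap by its repaired gap path, and cross the sets $V_x$ by private edges. The result is a walk in $E_0$ whose distinct edges have distinct colours, so it contains a rainbow path. Hence all pairs in $D$ are rainbow connected using $n/\kappa+1$ colours and two bounded palettes.

Lemma 2 completes the colouring with a bounded number of further colours. Taking $C$ at least the sum of these bounded contributions completes the induction. ∎

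## References

1. M. Basavaraju, L. S. Chandran, D. Rajendraprasad, A. Ramaswamy, *Rainbow connection number and radius*, Graphs Combin. 30 (2014), 275–285; arXiv:1011.0620.
2. X. Li, S. Liu, L. S. Chandran, R. Mathew, D. Rajendraprasad, *Rainbow connection number and connectivity*, Electron. J. Combin. 19(1) (2012), P20.
3. L. S. Chandran, R. Mathew, D. Rajendraprasad, *On rainbow connection number and connectivity*, arXiv:1105.5704.
4. J. Ekstein, P. Holub, T. Kaiser, M. Koch, S. Matos Camacho, Z. Ryjáček, I. Schiermeyer, *The rainbow connection number of 2-connected graphs*, arXiv:1110.5736.
5. L. S. Chandran, A. Das, D. Rajendraprasad, N. M. Varma, *Rainbow connection number and connected dominating sets*, J. Graph Theory 71 (2012).
6. X. Li, Y. Shi, *Rainbow connection in 3-connected graphs*, Graphs Combin. 29 (2013).
7. I. Y. Lo, *Some bounds on the rainbow connection number of 3-, 4- and 5-connected graphs*, arXiv:1212.5934.
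8. X. Li, S. Liu, *Sharp upper bound for the rainbow connection numbers of 2-connected graphs*, arXiv:1105.4210.
9. V. Chepoi, F. Dragan, *A note on distance approximating trees in graphs*, European J. Combin. 21 (2000).
10. S. Albrechtsen, T. Huynh, R. W. Jacobs, P. Knappe, P. Wollan, *A Menger-type theorem for two induced paths*, SIAM J. Discrete Math. 38 (2024).
11. G. A. Dirac, *Minimally 2-connected graphs*, J. Reine Angew. Math. 228 (1967); M. D. Plummer, *On minimal blocks*, Trans. Amer. Math. Soc. 134 (1968).
12. H. Okamura, *Paths and edge-connectivity in graphs*, J. Combin. Theory Ser. B 37 (1984), 151–172.
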